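\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\flatdim}{flatdim}
\DeclareMathOperator{\injdim}{injdim}

\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\rm L}}
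\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\supp}{\operatorname{supp}^{hyp}_{\mathbb{P}}}
\newcommand{\kos}{/\!\!/}

\title{Hypersurface detection for arbitrary smooth deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q\to R$ be a flat deformation of an algebra $R$ over a regular local ring. We show that an $R$-module has finite projective dimension exactly when its hypersurface support is empty, with no further hypothesis on $Q$ or $R$. Negron and Pevtsova proved this for finite-dimensional noncommutative complete intersections. We also show that hypersurfaces detect membership in every localizing subcategory of the bounded derived category. For a noncommutative complete intersection, the lattice of localizing subcategories of $\Sing(R)$ turns out to be the product of the corresponding lattices for torsion complexes over the hypersurfaces. The proofs use a finite resolution which comes from the Cousin complex of projective space.
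\end{abstract}

\maketitle

\section{Introduction}

In \cite{NP}, Negron and Pevtsova prove a detection theorem for hypersurface support, which is a noncommutative and infinite-dimensional form of Dade's lemma \cite{dade}. In this paper we remove the finiteness hypotheses from their theorem, and we strengthen its conclusion from a statement about vanishing to a statement about generation.

Let $Z$ be a regular local ring of dimension $n\geq 1$, with maximal ideal $m_Z$ and residue field $k$. Let $Q$ be a flat $Z$-algebra, and put $R=k\ot_ZQ$. We call $Q\to R$ a smooth deformation. A point
\[
c:\Spec(K)\to \PP=\PP(m_Z/m_Z^2)
\]
gives a hypersurface algebra $Q_c$: one extends the residue field of $Z$ to $K$, and divides by a function whose linear part represents $c$. This algebra maps onto $R_K=K\ot_kR$, and the hypersurface support of an $R$-module $M$ is
\[
\supp(M)=\{c\in\PP:\projdim_{Q_c}M_K=\infty\}.
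\]

According to \cite[Theorem 6.1]{NP}, this set is empty if and only if $M$ has finite projective dimension, provided that
\begin{itemize}
\item $R$ is finite-dimensional, and $\Lambda=R/\Jac(R)$ is separable over $k$,
\item $Q$ is Noetherian and of finite global dimension, and
\item $Z$ is a power series ring over $k$, and $Q$ is the completion of a deformation over a smooth algebra of finite type.
\end{itemize}
We refer to this situation as a \emph{finite-dimensional complete intersection}. Our first result says that none of these hypotheses is needed.

\begin{theoremA}[\ref{thm:detection}]
For any smooth deformation $Q\to R$ and any $R$-module $M$, we have $\supp(M)=\emptyset$ if and only if $\projdim_RM<\infty$. In this case
\[
\projdim_{Q_c}M_K=\projdim_RM+n-1\quad\text{at every point }c.
\]
The corresponding statements hold for flat dimension, and for injective dimension with $\Hom_k(K,M)$ in place of $M_K$.
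\end{theoremA}

So $R$ need not be Noetherian or Gorenstein, and $Z$ may have mixed characteristic. The extra generality has consequences for finite-dimensional algebras too. For example, it gives a projectivity test for quantum complete intersections whose parameters are not roots of unity (Corollary \ref{cor:qci}).

One would next like to know whether hypersurfaces can decide when one object is built from another. Write $\Loc(N)$ and $\thick(N)$ for the localizing and thick subcategories generated by $N$ in the bounded derived category of all modules (see Section \ref{sect:loc}).

\begin{theoremA}[\ref{thm:generation}, \ref{cor:thick}]
For any smooth deformation, and any $M,N\in D^b(R)$,
\[
M\in\Loc(N)\iff M_K\in\Loc(N_K)\text{ in }D^b(Q_c)\text{ at every point }c.
\]
If $R$ is left Noetherian, and $M$ and $N$ have finitely generated homology, the same holds with $\thick$ in place of $\Loc$.
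\end{theoremA}

We also determine which families of subcategories on the hypersurfaces arise from $R$. For the derived category this is Theorem \ref{thm:classification}. For the singularity category $\Sing(R)$ the answer is that every family arises. Below, $\Sing_{tor}(Q_c)$ is the singularity category of complexes with $m_Z$-torsion homology.

\begin{theoremA}[\ref{cor:product}]
Suppose that $Q\to R$ is a finite-dimensional complete intersection, or that $k$ is perfect and $Q$ has finite global dimension. Then restriction to hypersurfaces gives an isomorphism of lattices
\[
\left\{\begin{array}{c}\text{localizing subcategories}\\ \text{of }\Sing(R)\end{array}\right\}
\overset{\cong}\longrightarrow
\prod_{c\in\PP}\left\{\begin{array}{c}\text{localizing subcategories}\\ \text{of }\Sing_{tor}(Q_c)\end{array}\right\}.
\]
\end{theoremA}

In these terms, the theorem of Negron and Pevtsova says that only the zero subcategory is sent to the zero family. The isomorphism applies to small quantum groups, restricted enveloping algebras, and the other integrable Hopf algebras of \cite{NP1}. It concerns all localizing subcategories, whether or not they are tensor ideals. We do not compute the individual factors, which depend on the algebra. In the last section we show that non-closed points cannot be omitted in general, but that for finite-dimensional algebras and modules over an uncountable field the closed points suffice.

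Let us describe the closest earlier work. For commutative complete intersections, hypersurface support is due to Avramov and Avramov--Buchweitz \cite{avramov,AB}; see also \cite{AI}. Bergh and Jorgensen \cite{BJ} prove a Dade lemma for pairs of finitely generated modules over the quotient of a commutative local ring by a regular sequence. Infinitely generated modules are treated in \cite{BCR} for elementary abelian groups, and in the appendix to \cite{BIKP1} for commutative complete intersections. Noncommutative hypersurface support is applied to Hopf algebras in \cite{NP3,coulembier}. Stevenson \cite{stevenson} classifies localizing subcategories for commutative complete intersections by means of Orlov's generic hypersurface \cite{orlov}. The form of our second and third theorems is modeled on results of Antieau--Stevenson \cite{AS} and Benson--Iyengar--Krause--Pevtsova \cite{BIKP2}, which compare an algebra over a commutative Noetherian ring with its fibers. Here, however, the $Q_c$ are not fibers of $R$.

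The proof in \cite{NP} tests all homological dimensions against $\Lambda$, and obtains a bound uniform in $c$ from the global dimension of $Q$. We instead construct one finite resolution of the trivial module over the exterior algebra on $m_Z/m_Z^2$, and let it act on $R$-modules. The sheaf cohomology calculation behind this resolution is of the kind which underlies Orlov's theorem. The use of the Cousin complex is a concrete form of the local-global principle of \cite{BIK}.

\tableofcontents

\section{Background and conventions}

Modules are left modules, and are not assumed to be finitely generated. Complexes are graded homologically, and $\Ext^i(M,N)=\Hom(M,\Sigma^iN)$ in the derived category. An unadorned tensor product is over $k$.

\subsection{The setup}

We fix a smooth deformation $Q\to R$ over $Z$ as in the introduction. In particular the image of $Z$ in $Q$ is central. Put
\[
V=m_Z/m_Z^2,\qquad r=n-1,
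\]
and let $\PP\cong\PP^r_k$ be the scheme of lines in $V$. Fix a regular system of parameters $y_1,\dots,y_n$ for $Z$. For a field extension $k\to K$ and a complex $M$ of $R$-modules, we have the complexes of $R_K$-modules $M_K=K\ot M$ and $M^K=\Hom_k(K,M)$.

\subsection{Hypersurfaces}

A point $c:\Spec(K)\to\PP$ is a line in $V_K$. A \emph{representative} for $c$ consists of
\begin{itemize}
\item a flat local map $Z\to Z'$ of Noetherian local rings with $Z'/m_ZZ'=K$, and
\item an element $f=\sum a_iy_i\in m_ZZ'$ whose class $\xi_c\in V_K$ spans this line.
\end{itemize}
Such a ring $Z'$ exists for every $K$ \cite[$0_{\rm III}$, 10.3.1]{EGA}, and it is regular of dimension $n$. We put
\[
Q'=Z'\ot_ZQ,\qquad Q_c=Q'/(f).
\]
For a finite-dimensional complete intersection, the choice $Z'=K[[y_1,\dots,y_n]]$ gives the hypersurfaces of \cite{NP}.

Some coefficient $a_i$ is a unit. If $g_1,\dots,g_r$ are the $y_j$ with $j\neq i$, then $f,g_1,\dots,g_r$ is a regular system of parameters for $Z'$. By flatness, $f$ is a nonzerodivisor on $Q'$, and the Koszul complex on $g_1,\dots,g_r$ is a free resolution of $R_K$ over $Q_c$, on either side.

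We use the functors
\[
\begin{array}{ll}
F_c:D(R)\to D(Q_c), & F_cM=M_K,\\[1mm]
G_c:D(Q_c)\to D(R), & G_cY=R_K\lot_{Q_c}Y,
\end{array}
\]
and write $M(c)=G_cF_cM$. Both functors preserve sums and bounded complexes, and adjunction gives
\begin{equation}\label{eq:adj}
\RHom_R(G_cY,N)\cong\RHom_{Q_c}(Y,N^K).
\end{equation}

\subsection{Homological dimensions}

For complexes over a ring $B$, put
\[
e_B(M,N)=\sup\{i:\Ext^i_B(M,N)\neq0\}\in\mathbb{Z}\cup\{\pm\infty\}.
\]
We say that such a number is finite if it is not $+\infty$. For $M\in D^b(B)$ one has
\[
\projdim_BM=\sup_Te_B(M,T),\qquad \injdim_BM=\sup_Te_B(T,M),
\]
where $T$ runs over all modules. Similarly $\flatdim_BM=\sup_Te_B(M,T^\vee)$, where $T$ runs over right modules and $T^\vee=\Hom_{\mathbb{Z}}(T,\mathbb{Q}/\mathbb{Z})$. These dimensions agree with those defined by resolutions \cite{AF}.

\begin{lemma}\label{lem:estimates}
For $M\in D^b(R)$ and $Y\in D^b(Q_c)$ we have
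\[
\projdim_RG_cY\leq\projdim_{Q_c}Y,\qquad \projdim_{Q_c}M_K\leq\projdim_RM+r,
\]
and the same for flat dimension. Also $\injdim_{Q_c}M^K\leq\injdim_RM+r$.
\end{lemma}

\begin{proof}
Since $R_K$ is free over $R$, the functor $R_K\ot_{Q_c}-$ sends projective or flat modules to projective or flat $R$-modules. This gives the statements about $Y$. The others follow from the length $r$ resolution of $R_K$, together with \eqref{eq:adj} and the isomorphisms
\begin{align*}
\RHom_{Q_c}(M_K,T)&\cong\RHom_R(M,\RHom_{Q_c}(R_K,T)),\\
T\lot_{Q_c}M_K&\cong(T\lot_{Q_c}R_K)\lot_RM.\qedhere
\end{align*}
\end{proof}

\subsection{Localizing subcategories}\label{sect:loc}

A \emph{bounded sum} is the direct sum of a family of complexes whose homology lies in a common finite range of degrees. We call a subcategory of $D^b(B)$ \emph{localizing} if it is thick and closed under bounded sums. By the telescope construction, it is then closed under colimits of sequences of complexes with homology in a common finite range. An exact functor $F$ which preserves bounded sums sends $\Loc(\NN)$ into $\Loc(F\NN)$, for any class $\NN$.

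The singularity category $\Sing(R)$ is the quotient of $D^b(R)$ by the complexes of finite projective dimension. We call a thick subcategory of $\Sing(R)$ localizing if its preimage in $D^b(R)$ is. For Noetherian Gorenstein $R$, and so for finite-dimensional complete intersections, this is the usual notion. Indeed, the functor $R\text{-Mod}\to\Sing(R)$ is then essentially surjective and preserves sums \cite[\S4]{NP}.

Let $D^b_{tor}(Q_c)\subset D^b(Q_c)$ be the localizing subcategory of complexes in which each homology class is killed by a power of $m_Z$. Let $\Sing_{tor}(Q_c)$ be its quotient by its objects of finite projective dimension. Localizing subcategories of this quotient are again defined through their preimages.

\section{Exterior algebras and hypersurface support}

We express the hypersurface functors in terms of an exterior algebra. The passage through the Koszul complex is a standard device, see \cite{AI10,BG,NP1}.

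\subsection{An action on the derived category}

Let $\EE=\wedge^*V$, with $V$ in degree $1$. By an \emph{$\EE$-module} we mean a graded module which is concentrated in finitely many degrees, but may have any dimension. To a point $c:\Spec(K)\to\PP$ we attach the $\EE$-module
\[
\EE_c=\EE_K/(\xi_c)=\wedge^*_K(V_K/K\xi_c).
\]

Let $\KK$ be the Koszul dg algebra over $Q$, with generators $\tilde y_i$ in degree $1$ and $d\tilde y_i=y_i$. The map $\KK\to R$ is a quasi-isomorphism, and we identify $D(R)$ with $D(\KK)$ by restriction. We have $\KK/m_Z\KK=\EE\ot R$, with zero differential.

\begin{definition}
For an $\EE$-module $X$ and a complex $M$ of $R$-modules, $X\odot M\in D(R)$ is the complex $X\ot M$, on which $\KK$ acts through $\EE\ot R$.
\end{definition}

We have $k\odot M=M$. The functor $-\odot M$ is $k$-linear, commutes with shifts, sums and unions, and sends short exact sequences to triangles.

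Given a representative for $c$, put
\[
\KK'=Z'\ot_Z\KK,\qquad z=\textstyle\sum a_i\tilde y_i,\qquad \KK_c=Q'\oplus Q'z\subset\KK'.
\]
Then $dz=f$, and there are compatible quasi-isomorphisms of dg algebras $\KK'\to R_K$ and $\KK_c\to Q_c$. We use them to identify derived categories. Note that $\KK_c/m_Z\KK_c=K[\xi_c]\ot_KR_K$, where $K[\xi_c]=K\oplus K\xi_c\subset\EE_K$.

\begin{lemma}\label{lem:model}
Let $W$ be a complex of $R_K$-modules.
\begin{enumerate}
\item[(a)] $G_cW\cong\EE_c\ot_KW$, with $\KK$ acting through $\EE\ot R$. In particular $M(c)\cong\EE_c\odot M$.
\item[(b)] If $T$ is a dg module over $\EE\ot R$, then $F_cT\cong K\ot T$, with $\KK_c$ acting through $K[\xi_c]\ot_KR_K$.
\item[(c)] $Q_c\lot_{Q'}W\cong K[\xi_c]\ot_KW$. In particular $Q_c\lot_QM\cong K[\xi_c]\ot M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Our identifications commute with restriction functors, and hence with their left adjoints. So $F_c$ is the exact functor $Z'\ot_Z-$ followed by restriction to $\KK_c$, and $Q_c\lot_{Q'}-$ is the exact functor $\KK_c\ot_{Q'}-$. This gives (b) and (c).

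Likewise $G_c$ is $\KK'\ot_{\KK_c}-$ followed by restriction to $\KK$. This tensor product need not be derived, since $\KK'$ is the Koszul complex on $g_1,\dots,g_r$ over $\KK_c$. As $m_Z$ and $z$ annihilate $W$, and $\KK'/(m_Z,z)=\EE_c\ot_KR_K$, we obtain (a).
\end{proof}

\subsection{Independence of representatives}

For finite-dimensional complete intersections, independence of representatives is proved in \cite{NP} by a Tate construction, following \cite{AI}. In general we have the following.

\begin{proposition}\label{prop:indep}
For $M\in D^b(R)$, the complex $\Sigma^rF_cM$ is a summand of $F_c(M(c))$, and
\[
\projdim_{Q_c}M_K=\projdim_R(\EE_c\odot M).
\]
The same equality holds for flat dimension. These numbers depend only on $M$ and on the image of $c$ in $\PP$.
\end{proposition}

\begin{proof}
Multiplication, followed by projection to the top degree, gives a $K[\xi_c]$-linear surjection $K\ot\EE_c\to\EE_c\to\Sigma^rK$. It splits, because $\xi_c$ kills the top degree of $K\ot\EE_c$. Tensoring with $M$ gives the first claim, by Lemma \ref{lem:model}. Lemma \ref{lem:estimates} now shows that
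\[
\projdim_{Q_c}M_K+r\leq\projdim_RM(c)+r\leq\projdim_{Q_c}M_K+r,
\]
and similarly for flat dimension. Finally, $\EE_c$ does not involve the representative, and enlarging $K$ replaces it by a sum of copies of itself.
\end{proof}

From here on $c\in\PP$ denotes a point of the scheme, $K$ is its residue field, and an arbitrary representative is fixed at each point.

\begin{definition}
For $M\in D^b(R)$, the hypersurface support $\supp(M)$ is the set of $c\in\PP$ at which $\projdim_{Q_c}M_K=\infty$.
\end{definition}

By Proposition \ref{prop:indep}, this agrees with the definition in \cite{NP} whenever the latter applies.

\section{The detection theorem}

The aim of this section is the following result.

\begin{theorem}\label{thm:detection}
Let $Q\to R$ be any smooth deformation, and let $M\in D^b(R)$.
\begin{enumerate}
\item[(a)] $\projdim_RM$ is finite if and only if $\projdim_{Q_c}M_K$ is finite at each $c\in\PP$. In this case $\projdim_{Q_c}M_K=\projdim_RM+r$ at each $c$.
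\item[(b)] The same holds for flat dimension.
\item[(c)] The same holds for injective dimension, with $M^K$ in place of $M_K$.
\end{enumerate}
\end{theorem}

\subsection{A resolution of the trivial module}

\begin{theorem}\label{thm:resolution}
There is an exact sequence of $\EE$-modules
\[
0\to\Sigma^rk\to C^0\to C^1\to\dots\to C^r\to0
\]
in which each $C^p$ is the union of a chain $0=C^p_0\subset C^p_1\subset\cdots$ whose subquotients are direct sums of modules $\EE_c$, for points $c$ of codimension $p$.
\end{theorem}

\begin{proof}
Let $\mathcal{U}=(V\ot\OO)/\OO(-1)$ be the universal quotient bundle on $\PP$, and put
\[
\mathcal{A}=\wedge^*\mathcal{U}\ot_\OO\OO(-1).
\]
This is a graded vector bundle with an $\OO$-linear action of $\EE$. Its fiber at $c$ is isomorphic to $\EE_c$. The Koszul complex of $\OO(-1)\to V\ot\OO$ resolves its component of degree $j$,
\[
0\to\OO(-j-1)\to V\ot\OO(-j)\to\dots\to\wedge^jV\ot\OO(-1)\to(\wedge^j\mathcal{U})(-1)\to0.
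\]
The bundles $\OO(-1),\dots,\OO(-r)$ have no cohomology, so neither do the components of degree $j<r$. Since $\wedge^r\mathcal{U}\cong\OO(1)$, the component of degree $r$ is $\OO$. Hence
\begin{equation}\label{eq:cohom}
H^0(\PP,\mathcal{A})=\Sigma^rk,\qquad H^{>0}(\PP,\mathcal{A})=0.
\end{equation}

As $\PP$ is regular, its Cousin complex is a resolution
\[
0\to\OO\to\mathcal{I}^0\to\dots\to\mathcal{I}^r\to0,\qquad
\mathcal{I}^p=\bigoplus_{\operatorname{codim}c=p}i_c(J_c)
\]
\cite[IV, \S2]{RD}. Here $J_c=H^p_{m_c}(\OO_c)$ is an $m_c$-torsion module over the local ring $(\OO_c,m_c)$, and $i_c(J_c)$ is the constant sheaf with this value on the closure of $c$. Tensoring with $\mathcal{A}$ gives an $\EE$-linear flasque resolution of $\mathcal{A}$. By \eqref{eq:cohom}, its global sections form an exact sequence as in the statement, with
\[
C^p=\bigoplus_{\operatorname{codim}c=p}\mathcal{A}_c\ot_{\OO_c}J_c.
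\]
Filter each $J_c$ by the annihilators of the powers of $m_c$. This filtration is exhaustive, and its subquotients are vector spaces over the residue field. Since the stalk $\mathcal{A}_c$ is free over $\OO_c$, we obtain the required filtration of $C^p$.
\end{proof}

\subsection{Vanishing for pairs of complexes}

\begin{proposition}\label{prop:pairs}
Let $M$ and $N$ be any complexes of $R$-modules. Then $e_R(M,N)$ is finite if and only if $e_{Q_c}(M_K,N^K)$ is finite at each $c\in\PP$. In this case
\[
e_{Q_c}(M_K,N^K)=e_R(M,N)+r\quad\text{at each }c.
\]
\end{proposition}

\begin{proof}
For an $\EE$-module $X$ put $h(X)=e_R(X\odot M,N)$. By \eqref{eq:adj} and Lemma \ref{lem:model},
\[
h(k)=e_R(M,N),\qquad h(\EE_c)=e_{Q_c}(M_K,N^K).
\]
We have $h(\Sigma X)=h(X)+1$, and $h$ turns sums into suprema. An exact sequence $0\to X'\to X\to X''\to0$ gives
\begin{equation}\label{eq:ses}
h(X)\leq\max\{h(X'),h(X'')\},\qquad h(X')\leq\max\{h(X),h(X'')-1\}.
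\end{equation}

We also have a form of Auslander's lemma \cite{auslander}: if $X$ is the union of a chain $0=X_0\subset X_1\subset\cdots$ with $h(X_{j+1}/X_j)\leq d$ for all $j$, then $h(X)\leq d$. To see this we may assume that $d$ is an integer. The groups $\Ext^i_R(X_j\odot M,N)$ vanish for $i>d$, and form a tower of surjections for $i=d$. So for $i>d$ both outer terms vanish in the Milnor sequence
\[
\textstyle\varprojlim^1\Ext^{i-1}_R(X_j\odot M,N)\to\Ext^i_R(X\odot M,N)\to\varprojlim\Ext^i_R(X_j\odot M,N).
\]

The filtration of $\EE_c$ by degree shows that $h(\EE_c)\leq h(k)+r$. This gives one implication. Suppose conversely that each $h(\EE_c)$ is finite. Multiplication by $\xi_c$ gives an exact sequence
\[
0\to\Sigma\EE_c\to\EE_K\to\EE_c\to0,
\]
and \eqref{eq:ses} forces $h(\EE_K)=h(\EE_c)+1$. But $\EE_K$ is a sum of copies of $\EE$. So $h(\EE_c)$ has the same value $d=h(\EE)-1$ at every point.

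By Auslander's lemma, the modules in Theorem \ref{thm:resolution} satisfy $h(C^p)\leq d$. Applying the second inequality in \eqref{eq:ses} along the resolution, from right to left, gives $h(k)+r\leq d$. We have already seen the opposite inequality.
\end{proof}

Since $(T^\vee)^K\cong(T_K)^\vee$, the case $N=T^\vee$ gives the same statement for $\Tor^R_*(T,M)$ and $\Tor^{Q_c}_*(T_K,M_K)$.

\subsection{Proof of Theorem \ref{thm:detection}}

\begin{proof}[Proof of Theorem \ref{thm:detection}]
In each part, Lemma \ref{lem:estimates} bounds the dimension over $Q_c$ by the dimension over $R$ plus $r$. So we assume that the dimensions over all the $Q_c$ are finite, and prove the opposite inequality.

For (a), let $T$ be any $R$-module. Then $e_{Q_c}(M_K,T^K)$ is finite at each $c$, so Proposition \ref{prop:pairs} gives
\[
e_R(M,T)+r=e_{Q_c}(M_K,T^K)\leq\projdim_{Q_c}M_K.
\]
Now fix $c$ and take the supremum over $T$. For (b), argue in the same way with the pairs $(M,T^\vee)$, for right modules $T$. For (c), use the pairs $(T,M)$.
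\end{proof}

\section{Detection of localizing and thick subcategories}

The same resolution shows that hypersurfaces detect generation.

\begin{theorem}\label{thm:generation}
Let $Q\to R$ be any smooth deformation. For $M\in D^b(R)$ we have
\[
\Loc(M)=\Loc\big(M(c):c\in\PP\big).
\]
For any class $\NN\subset D^b(R)$, we have $M\in\Loc(\NN)$ if and only if $F_cM\in\Loc(F_c\NN)$ at each $c\in\PP$.
\end{theorem}

\begin{proof}
Filtering $\EE_c$ by degree shows that $M(c)\cong\EE_c\odot M$ lies in $\Loc(M)$. Let $\LL$ be the localizing subcategory generated by the $M(c)$. All modules in Theorem \ref{thm:resolution} are concentrated in degrees $0,\dots,r$. So $\LL$ contains the complexes $C^p_j\odot M$, and also their unions $C^p\odot M$. By the resolution, it contains $\Sigma^rM$. This proves the equality.

If $M\in\Loc(\NN)$, then $F_cM\in\Loc(F_c\NN)$ because $F_c$ preserves bounded sums. Conversely, if the latter holds at each $c$, then applying $G_c$ gives
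\[
M(c)\in\Loc\big(N(c):N\in\NN\big)\subset\Loc(\NN).
\]
Hence $M\in\Loc(\NN)$.
\end{proof}

For thick subcategories we use two known facts. For left Noetherian $R$, the homotopy category $\mathbf{K}(\Inj R)$ is compactly generated, and injective resolutions identify the bounded derived category $D^b(R\text{-mod})$ of finitely generated modules with its compact objects \cite[Proposition 2.3]{krause}. In a compactly generated category, a compact object which lies in the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate \cite[Lemma 2.2]{neeman}.

\begin{corollary}\label{cor:thick}
Suppose that $R$ is left Noetherian, and that $M$ and $\NN$ lie in $D^b(R\text{\rm-mod})$. Then $M\in\thick(\NN)$ if and only if $F_cM\in\thick(F_c\NN)$ at each $c\in\PP$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, then $M\in\Loc(\NN)$ by Theorem \ref{thm:generation}. Sums of injective $R$-modules are injective, so the resolution functor $D^b(R)\to\mathbf{K}(\Inj R)$ preserves bounded sums. The two facts above now give $M\in\thick(\NN)$.
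\end{proof}

\section{The classification theorem}

In this section we assume the following separability condition:
\begin{equation}\label{eq:sep}\tag{S}
k\text{ is perfect, or }R\text{ is finite-dimensional and }R/\Jac(R)\text{ is separable.}
\end{equation}
Call a family of localizing subcategories $\LL_c\subset D^b_{tor}(Q_c)$, indexed by $c\in\PP$, \emph{compatible} if
\[
Q_b\lot_QY\in\LL_b\quad\text{for all }b,c\in\PP\text{ and all }Y\in\LL_c.
\]

\begin{theorem}\label{thm:classification}
For any smooth deformation satisfying \eqref{eq:sep}, the assignments
\[
\LL\mapsto\big(\Loc(F_c\LL)\big)_c,\qquad
(\LL_c)_c\mapsto\{M:F_cM\in\LL_c\text{ for all }c\}
\]
are mutually inverse, inclusion preserving bijections between localizing subcategories of $D^b(R)$ and compatible families.
\end{theorem}

\subsection{Torsion complexes and field extensions}

\begin{lemma}\label{lem:torsion}
For $Y\in D^b_{tor}(Q_c)$ we have $\Loc(Y)=\Loc(R_K\lot_{Q_c}Y)$ in $D^b(Q_c)$.
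\end{lemma}

\begin{proof}
For $g\in m_Z$ let $Y\kos g$ be the cone of $g:Y\to Y$, which is again a torsion complex. The complex $R_K\lot_{Q_c}Y$ is obtained by applying this construction to $g_1,\dots,g_r$ in turn. So it is enough to show that $Y\in\Loc(Y\kos g)$. By the octahedral axiom, each $Y\kos g^j$ lies in $\thick(Y\kos g)$. The colimit of these complexes is the cone of $Y\to Y[g^{-1}]$. It is isomorphic to $\Sigma Y$, since $Y[g^{-1}]$ is acyclic.
\end{proof}

The next lemma is the only place where \eqref{eq:sep} enters. Its proof is independent of the deformation, and is given in the appendix.

\begin{lemma}\label{lem:sep}
Assume \eqref{eq:sep}, and let $K$ be a finitely generated field extension of $k$. Then every $W\in D^b(R_K)$ lies in $\Loc(K\ot W)$, where $K\ot W$ is the base change of the restriction of $W$ to $R$.
\end{lemma}

\subsection{Passing between two hypersurfaces}

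Let $b,c\in\PP$ have residue fields $L$ and $K$ respectively. In this subsection $Q'$ denotes the base change of $Q$ chosen at $b$.

\begin{lemma}\label{lem:mackey}
Let $W$ be a bounded complex of $R_K$-modules. Then $F_bG_cW$ is represented by a dg $\KK_b$-module with a finite filtration, in which each nonzero subquotient is of one of the following types:
\begin{enumerate}
\item[(i)] a sum of copies of a shift of $W$, which occurs only if $b=c$;
\item[(ii)] $Q_b\lot_{Q'}U$, where $U$ is a complex of $R_L$-modules whose restriction to $R$ is a sum of copies of a shift of $W$.
\end{enumerate}
Furthermore, if $b\neq c$ then $L\ot\EE_c$ is a free graded $L[\xi_b]$-module.
\end{lemma}

\begin{proof}
Put $A=L\ot K$ and $X=L\ot\EE_c$. By Lemma \ref{lem:model} we have $F_bG_cW\cong X\ot_KW$, where $L[\xi_b]$ acts on $X$ and $R$ acts on $W$.

Now $X=\wedge^*_AP$ for the free $A$-module $P=(A\ot V)/A\xi_c$, and $\xi_b$ acts as multiplication by its image $v\in P$. Let $I\subset A$ be the ideal of values $\phi(v)$, for $\phi\in\Hom_A(P,A)$. Contraction with $\phi$ is a null-homotopy for $\phi(v)$ on the complex $(X,\xi_b)$. So $I$ annihilates the homology modules
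\[
H_j=N_j/\xi_bX_{j-1},\qquad N_j=\ker(\xi_b:X_j\to X_{j+1}).
\]
The ideal $I$ cuts out the subscheme on which the lines $A\xi_b$ and $A\xi_c$ agree, that is,
\[
\Spec(A/I)=\Spec(L)\times_\PP\Spec(K).
\]
If $b\neq c$ this scheme is empty, and all $H_j$ vanish. If $b=c$ it is the diagonal copy of $\Spec(K)$, because the map from the spectrum of a residue field to a scheme is a monomorphism. In that case the two actions of $K$ on $H_j$ agree.

Filter $X$ by the $A[\xi_b]$-submodules
\[
\cdots\subset X_{<j}\oplus\xi_bX_{j-1}\subset X_{<j}\oplus N_j\subset X_{\leq j}\oplus\xi_bX_j\subset\cdots.
\]
The subquotients are the $H_j$ and the modules $L[\xi_b]\ot_L(X_j/N_j)$. The latter are free over $L[\xi_b]$, which proves the last claim. Now apply the exact functor $-\ot_KW$. The $H_j$ give subquotients of type (i). By Lemma \ref{lem:model}(c), the others give subquotients of type (ii), with $U=(X_j/N_j)\ot_KW$.
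\end{proof}

\subsection{Proof of Theorem \ref{thm:classification}}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $\LL\subset D^b(R)$ be localizing. Compatibility of the family $(\Loc(F_c\LL))_c$ can be checked on the generators $F_cM$ with $M\in\LL$. Over $Q$, such a generator is a sum of copies of $M$. By Lemma \ref{lem:model}(c), the complex $Q_b\lot_QM$ is an extension of $F_bM$ by $\Sigma F_bM$. So the family is compatible. Theorem \ref{thm:generation} says that the second assignment recovers $\LL$ from it.

Conversely, let $(\LL_c)_c$ be compatible, and let $\LL$ be the associated localizing subcategory of $D^b(R)$. Clearly $\Loc(F_c\LL)\subset\LL_c$. For the opposite inclusion take $Y\in\LL_c$, and define objects of $D^b(R_K)$ by
\[
W=R_K\lot_{Q_c}Y,\qquad W'=R_K\lot_{Q_c}W.
\]
By Lemma \ref{lem:torsion}, the complexes $Y$, $W$ and $W'$ generate the same localizing subcategory of $D^b(Q_c)$. Let $M=G_cW$, which is the restriction of $W'$ to $R$. Lemma \ref{lem:sep} gives $W'\in\Loc(F_cM)$, and hence $Y\in\Loc(F_cM)$.

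It remains to show that $M\in\LL$. Fix $b$, and filter $F_bM$ as in Lemma \ref{lem:mackey}. Subquotients of type (i) lie in $\LL_c=\LL_b$. For a subquotient of type (ii), Lemma \ref{lem:sep} gives $U\in\Loc(L\ot U)\subset\Loc(L\ot W)$ in $D^b(R_L)$. Since $L\ot W=Q'\ot_QW$, and $Q'$ is flat over $Q$, we find
\[
Q_b\lot_{Q'}U\in\Loc(Q_b\lot_QW)\subset\LL_b
\]
by compatibility. So $F_bM\in\LL_b$ for every $b$.
\end{proof}

\subsection{Singularity categories}

\begin{corollary}\label{cor:product}
Assume \eqref{eq:sep}, and that $Q$ has finite left global dimension. Then Theorem \ref{thm:classification} identifies the lattice of localizing subcategories of $\Sing(R)$ with the product, over all $c\in\PP$, of the lattices of localizing subcategories of $\Sing_{tor}(Q_c)$.
\end{corollary}

\begin{proof}
Localizing subcategories of $\Sing(R)$ correspond to those of $D^b(R)$ which contain $R$. By the theorem, these correspond to compatible families with $R_K\in\LL_c$ at each $c$.

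If $Y\in D^b_{tor}(Q_c)$ has finite projective dimension, then $R_K\lot_{Q_c}Y$ is a bounded complex of projective $R_K$-modules. So $Y\in\Loc(R_K)$ by Lemma \ref{lem:torsion}. As $R_K$ is itself such a complex $Y$, we have $R_K\in\LL_c$ exactly when $\LL_c$ is the preimage of a localizing subcategory of $\Sing_{tor}(Q_c)$. Every family of such subcategories is compatible. Indeed, for any $Y\in D^b_{tor}(Q_c)$ the complex $Q_b\lot_QY$ is torsion, and it has finite projective dimension because $Q$ has finite global dimension.
\end{proof}

\begin{example}
One cannot delete \eqref{eq:sep} from these results. Let $k$ be imperfect of characteristic $p$, and let $K=k(\lambda)$ with $\lambda^p=a\in k\setminus k^p$. The ring $k[s,u]$ is free over $k[y_1,y_2]$, where $y_1=u$ and $y_2=s^p+su-a$. Localizing at the ideal $(y_1,y_2)$ of $k[y_1,y_2]$ gives a smooth deformation $Q\to R$ with $Q$ of global dimension $2$. Here $R\cong K$ is a field, so $\Sing(R)=0$. On the other hand,
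\[
y_2-\lambda y_1=(s-\lambda)\big(u+(s-\lambda)^{p-1}\big)
\]
defines a curve with a node at $(\lambda,0)$. The residue field of the node is nonzero in $\Sing_{tor}(Q_c)$ at the corresponding point $c$.
\end{example}

\section{Which hypersurfaces are needed}

\subsection{Realizing supports}

\begin{proposition}\label{prop:realize}
Suppose that $M\in D^b(R)$ has finite projective dimension over $Q$. For any subset $\Theta\subset\supp(M)$, the complex $N=\bigoplus_{c\in\Theta}M(c)$ has support $\Theta$.
\end{proposition}

\begin{proof}
If $b\in\Theta$, then $\Sigma^rF_bM$ is a summand of $F_bN$ by Proposition \ref{prop:indep}. If $b\notin\Theta$, then Lemma \ref{lem:model} and the last claim of Lemma \ref{lem:mackey} show that $F_bN$ is a sum of complexes $\Sigma^jQ_b\lot_QM$ with $0\leq j<r$. Such a sum has finite projective dimension.
\end{proof}

A high syzygy of $N$ is a module with the same support. So when $Q$ has finite global dimension, the detection theorem fails as soon as one omits a single point which lies in the support of some module.

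\subsection{Closed points}

For small modules one can nevertheless return to closed points, as in Dade's original lemma.

\begin{proposition}\label{prop:closed}
Suppose that $k$ is uncountable and $R$ is finite-dimensional.
\begin{enumerate}
\item[(a)] Let $M,N\in D^b(R\text{\rm-mod})$. If $F_cM\in\thick(F_cN)$ at all closed points, then $M\in\thick(N)$.
\item[(b)] Let $R$ be Gorenstein, and let $M$ be a module with $\dim_kM<|k|$. If $\supp(M)$ contains no closed point, then $\projdim_RM<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be a $k$-linear homological functor from $D^b(R)$ to graded vector spaces which commutes with shifts and bounded sums. Suppose that $\dim H(M)<|k|$, and that $H(M(c))=0$ at all closed points. We claim that $H(M)=0$. The argument is the familiar one for the Nullstellensatz over an uncountable field.

Let $\Spec(B)\subset\PP$ be a standard affine chart, and let $\mathcal{A}_B$ be the sections over it of the bundle $\mathcal{A}$ from Theorem \ref{thm:resolution}. For a $B$-module $T$ put
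\[
\Phi(T)=H\big((\mathcal{A}_B\ot_BT)\odot M\big).
\]
This is a $B$-module by functoriality, and $\Phi$ sends short exact sequences to long exact sequences. If $T$ is finitely generated, then $\mathcal{A}_B\ot_BT$ has countable dimension, and filtering by degree gives $\dim\Phi(T)<|k|$.

Suppose that $\mathfrak p$ is maximal among the primes with $\Phi(B/\mathfrak p)\neq0$. By hypothesis it is not a maximal ideal. For $g\notin\mathfrak p$, a prime filtration shows that $\Phi(B/(\mathfrak p,g))=0$, so $g$ acts bijectively on $\Phi(B/\mathfrak p)$. Thus $\Phi(B/\mathfrak p)$ is a nonzero vector space over the fraction field of $B/\mathfrak p$. This field contains an element $t$ which is transcendental over $k$, and the elements $(t-a)^{-1}$, for $a\in k$, are linearly independent. This contradicts the bound on dimension.

In particular $\Phi(B)=0$. So $\Phi$ vanishes on projective modules, and hence on all modules, as $B$ has finite global dimension. Therefore $H(M(c))=0$ at every point, and the claim follows from Theorem \ref{thm:generation}.

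For (a), let $\mathscr{T}$ be the quotient of $\mathbf{K}(\Inj R)$ by the localizing subcategory generated by $N$, and take $H=\Hom^*_{\mathscr{T}}(M,-)$. The quotient functor preserves sums and compact objects \cite[\S\S1--2]{neeman}, so $H$ commutes with bounded sums. The usual construction of the localization gives $H(M)=\varinjlim\Hom^*(M,M_j)$, with maps taken in $\mathbf{K}(\Inj R)$. Here $M_0=M$, and $M_{j+1}$ is the cone of the evaluation map $\Hom^*(N,M_j)\ot N\to M_j$. By induction, $\Hom^*(C,M_j)$ has countable dimension for each compact $C$. So $H(M)$ has countable dimension. At a closed point we have $M(c)\in\thick(N(c))\subset\Loc(N)$, so $H(M(c))=0$. By the claim, $M$ vanishes in $\mathscr{T}$. Hence $M\in\thick(N)$, as in Corollary \ref{cor:thick}.

For (b), take $H=\Hom^*_{\Sing(R)}(\Lambda,-)$, where $\Lambda=R/\Jac(R)$ is a compact generator of $\Sing(R)$ \cite[Lemma 4.1]{NP}. One computes $H(M)$ from a complete resolution of $\Lambda$ by finite-dimensional projectives, so $\dim H(M)<|k|$. At closed points $M(c)$ vanishes in $\Sing(R)$, by Proposition \ref{prop:indep}. By the claim, so does $M$.
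\end{proof}

\begin{remark}
The bound in (b) is optimal whenever $Q$ has finite global dimension and $\supp(\Lambda)$ contains a non-closed point $c$. Indeed, a high syzygy of $\Lambda(c)$ can be chosen of dimension at most $|k|$, and its support is $\{c\}$. We do not decide whether (a) holds over countable fields.
\end{remark}

\subsection{Relations which are not central}

Centrality cannot be weakened to normality in the detection theorem. The following module is familiar from work of Schulz \cite{schulz}.

\begin{example}
Let $S=k\langle x,w\rangle/(wx-qxw)$ with $q\neq0,\pm1$. A linear combination of $x^2$ and $w^2$ is normal only if one coefficient vanishes, over any extension field. The module $M=S/(Sx^2+Sw^2+S(x+w))$ has dimension $2$. So it has infinite projective dimension over the $4$-dimensional local Frobenius algebra $S/(x^2,w^2)$. However, the identities
\[
(qx-w)(x+w)=qx^2-w^2,\qquad(x+w)(x-qw)=x^2-qw^2
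\]
show that right multiplication by $x+w$ is injective, with cokernel $M$, on both $S/(x^2)$ and $S/(w^2)$. So $M$ has projective dimension $1$ over both hypersurfaces.
\end{example}

Since Theorem \ref{thm:detection} allows infinite-dimensional algebras, one can repair this failure by making the relations central. Let $S$ be a skew polynomial ring on $x_1,\dots,x_n$ with arbitrary parameters $q_{ij}\in k^\times$, and let
\[
A=S/(x_1^{l_1},\dots,x_n^{l_n}),\qquad l_i\geq1.
\]
Invert the $x_i$ in $S$, and adjoin central invertible variables $y_i$. Let $\tilde S$ be the subalgebra generated by $S$ and the elements $u_i^{\pm1}$, where $u_i=x_i^{l_i}y_i^{-1}$. It contains the $y_i$, and it is free over $k[y]$ on the monomials $u^\alpha x^\beta$ with $\alpha\in\mathbb{Z}^n$ and $0\leq\beta_i<l_i$. So $Q=k[y]_{(y)}\ot_{k[y]}\tilde S$ is a smooth deformation of $R=\bigoplus_\alpha u^\alpha A$.

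\begin{corollary}\label{cor:qci}
An $A$-module $M$ is projective if and only if $R\ot_AM$ has finite projective dimension over $Q/(\sum_{i\in J}y_i)$ for each nonempty subset $J\subset\{1,\dots,n\}$.
\end{corollary}

\begin{proof}
The algebra $R$ is free over $A$ on both sides, and has $A$ as a bimodule summand. Hence $\projdim_AM=\projdim_R(R\ot_AM)$. Since $A$ is Frobenius, this number is finite exactly when $M$ is projective.

At a $K$-point, take $Z'=K[y]_{(y)}$ and take $f$ linear. The group $(K^\times)^n$ acts on $Q'$ by fixing the $x_i$ and rescaling the $u_i$, and this rescales the $y_i$ inversely. The module $(R\ot_AM)_K$ is equivariant for this action. So whether a point lies in its support depends only on the orbit of the point. Every orbit contains a point with coordinates in $\{0,1\}$. The result follows from Proposition \ref{prop:indep} and Theorem \ref{thm:detection}.
\end{proof}

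\appendix

\section{Proof of Lemma \ref{lem:sep}}

Let $W$ be a bounded complex of $R_K$-modules. For a module $P$ over $K\ot K$, form $P\ot_KW$ using the second copy of $K$, and regard it as a complex of $R_K$-modules using the first. This construction is exact in $P$. It sends $K\ot K$ to $K\ot W$, and $K$ to $W$.

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Suppose first that $k$ is perfect. Then $K$ is the function field of a smooth variety, so $K\ot K$ is a localization of a smooth $k$-algebra. Hence $K$ has a finite resolution by finitely generated projective $K\ot K$-modules. Applying $-\ot_KW$ gives $W\in\thick(K\ot W)$.

Suppose now that $R$ is finite-dimensional and $\Lambda=R/\Jac(R)$ is separable. We use a ghost argument, as in \cite{christensen}. Let $J$ be the kernel of multiplication $K\ot K\to K$. Put $W_0=W$ and $W_{j+1}=\Sigma J\ot_KW_j$, so that there are triangles
\[
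K\ot W_j\to W_j\to W_{j+1}
\]
in $D^b(R_K)$. Over $R$, the complex $W_j$ is a sum of copies of $\Sigma^jW$. So each $K\ot W_j$ lies in $\Loc(K\ot W)$, and therefore so does the fiber of each composite $W\to W_m$. It suffices to show that one of these composites is zero, since $W$ is then a summand of its fiber.

Consider the objects $T\in D^b(R_K)$ for which there is an $m$ such that every map $\Sigma^iT\to W_j$, for all $i$ and $j$, becomes zero in $W_{j+m}$. They form a thick subcategory, since in a triangle one can add the values of $m$ for two terms to get one for the third. This subcategory contains each base change $M_K$ with $M\in D^b(R)$, because any map $M_K\to W_j$ factors through $K\ot W_j$ by adjunction.

The algebra $\Lambda_K$ is semisimple. So every $\Lambda_K$-module is a summand of a free one, and hence of a base change. Filtering the homology of $W$ by powers of the nilpotent ideal $\Jac(R)$ shows that $W$ is finitely built from $\Lambda_K$-modules. Thus $W$ lies in the above subcategory. Applying this to the identity of $W$, we find that $W\to W_m$ is zero for large $m$.
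\end{proof}

\end{document}
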